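\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Og}{\mathcal{O}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Sgn}{\operatorname{Sgn}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{\textbf{Multiple inversions of motion of bristle bots with dry friction}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A bristle bot on a vertically vibrating substrate can be made to change direction by tuning the frequency. The existing analytical theory assumes viscous friction and small forcing, and it predicts one inversion. In this paper we treat Coulomb friction. Just above the slip threshold we prove that there is a stable stick-slip gait, whose direction changes at the frequency of the viscous theory. At finite amplitude and small friction coefficient $\mu$ we prove that there is a stable sliding gait, and we obtain its average velocity to leading order in closed form. This gait inverts its motion at least $c\mu^{-1/3}$ times as the frequency varies. The lowest frequency at which a sliding gait can move backward is of exact order $\mu^{1/3}$.
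\end{abstract}

\tableofcontents

\section{Introduction}
Bristle bots turn vibration into locomotion through inclined elastic legs. They are used, for instance, as model systems for swarming \cite{Giomi}. The possibility of reversing them by a change of frequency was found in \cite{DT}, analysed in \cite{GC}, and confirmed on a shaker in \cite{CBNDZ}. In these works the friction force is the product of a constant, the normal force and the velocity of the bristle tips. An expansion for small forcing \cite{GC,CBNDZ} then gives forward motion below, and backward motion above, the frequency
\begin{equation}
\Omega_{\rm inv}=\frac{\sqrt{k/M}}{L\cos\alpha}\,. \label{inv}
\end{equation}
The treatment of more realistic friction is left open in \cite{CBNDZ}.

Later studies have used Coulomb's law. Kim et al.\ \cite{Kim} derived the piecewise linear equations and their resonance frequencies, and found both directions of motion numerically and experimentally. Tallapragada and Gandra \cite{TG} computed a phase diagram of stick, slip and hopping modes. For a block carrying a flexible plate, Barois et al.\ \cite{Barois} derived the thresholds of forward and backward slip, computed the velocity numerically, and observed an inversion caused by the amplitude. They point out that the boundary between the two directions is especially complicated for bristle bots. Convergence to a gait is known for crawlers with prescribed shape and friction coefficients \cite{GMR}, but here the shape and the normal force are unknowns. To our knowledge, neither the existence of stable gaits nor their direction has been proved for a bristle bot with dry friction.

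We give such proofs for the model of \cite{CBNDZ} with Coulomb's law. Formula \eqref{inv} remains valid at the onset of slip. At finite amplitude and weak friction it is replaced by a sequence of inversion frequencies, the zeros of the explicit function \eqref{Phi}.

Section 2 contains the model and the proofs. Section 3 translates the results into predictions for shaker experiments, and Section 4 lists what remains open.

\section{Setting, modelling, and analysis}
The robot is that of \cite{CBNDZ}. A rigid body of mass $M$ stands on massless rigid bristles of length $L$, attached by rotational springs of total stiffness $k$. The bristles make the angle $\alpha+\varphi$ with the vertical, where $\alpha\in(0,\pi/2)$ is the unloaded angle. The substrate has height $A\cos\Omega t$. Let $N$ be the total normal force and $P$ the horizontal position of a tip. The total friction force obeys
\begin{equation}
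F_R\in-\mu N\Sgn\dot P ,
\end{equation}
where $\Sgn$ is the sign function completed by $\Sgn 0=[-1,1]$. We assume throughout that $0<\mu<\min(\tan\alpha,\cot\alpha)$.

\subsection{Simplifying assumptions and equations of motion.}
As in \cite{CBNDZ}, the body does not rotate. We consider motions with $N>0$, and we verify this inequality for every motion that we construct. Let $(X,Y)$ be the position of the body in the frame of the shaker. Up to constants, $Y=L\cos(\alpha+\varphi)$ and $P=X+L\sin(\alpha+\varphi)$. The balance laws are
\begin{equation}
\begin{gathered}
M\ddot Y=N-Mg+MA\Omega^2\cos\Omega t,\qquad M\ddot X=F_R,\\
k\varphi=NL\sin(\alpha+\varphi)+F_RL\cos(\alpha+\varphi).
\end{gathered}\label{dim}
\end{equation}

\subsection{Nondimensionalization and order of magnitude of parameters.}
Put $\chi=\cos\alpha$, $s=\tan^2\alpha$, and
\[
\epsilon=\frac{MgL\sin\alpha}{k},\quad \kappa=\mu\cot\alpha,\quad \eta=\frac{A\Omega^2}{g},\quad \omega=\frac{\Omega}{\Omega_{\rm inv}},\quad \nu=\frac{\cot\alpha}{\omega}.
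\]
Thus $\kappa<1$ and $\kappa s<1$. The number $\nu$ is the natural frequency of the frictionless robot divided by $\Omega$, so large $\nu$ means slow actuation. The normalized variables are
\[
\theta=\frac\varphi\epsilon,\quad n=\frac N{Mg},\quad u=-\frac{F_R\cot\alpha}{Mg},\quad w=\frac{\dot X}{\epsilon\Omega L\chi},\quad v=\frac{\dot P}{\epsilon\Omega L\chi}.
\]
From now on dots refer to $\tau=\Omega t$. With $q=1-\eta\cos\tau$, $b_1=\sin(\alpha+\epsilon\theta)/\sin\alpha$ and $b_2=\cos(\alpha+\epsilon\theta)/\chi$, equations \eqref{dim} become
\begin{equation}
\begin{gathered}
b_1\ddot\theta+\epsilon b_2\dot\theta^2\cot\alpha=\nu^2(q-n),\qquad \dot w=-s\nu^2u,\\
\theta=b_1n-b_2u,\qquad v=w+b_2\dot\theta,\qquad u\in\kappa n\Sgn v .
\end{gathered}\label{full}
\end{equation}
As in \cite{GC,CBNDZ}, the static deflection $\epsilon$ is small, but we do not require $\eta$ to be small. We first set $\epsilon=0$, and return to $\epsilon>0$ in Section \ref{sec:eps}. Then $n=\theta+u$ and
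\begin{equation}
\ddot\theta=\nu^2(q-\theta-u),\qquad \dot w=-s\nu^2u,\qquad v=w+\dot\theta,\qquad u=h\theta . \label{sys}
\end{equation}
Here $h=h_\pm:=\pm\kappa/(1\mp\kappa)$ if $\pm v>0$, and $h\in[h_-,h_+]$ if $v=0$. Contact is equivalent to $\theta>0$.

Solutions exist by the standard theory of differential inclusions \cite{Fil}. Let $\Delta$ denote the difference between a solution and a second one, marked by a star, and put $E=\frac12(\Delta\theta^2+\nu^{-2}\Delta\dot\theta^2+\omega^2\Delta w^2)$. Then
\begin{equation}
\dot E=-\Delta u\,\Delta v=-\theta\,(h-h^*)\Delta v-h^*\Delta\theta\,\Delta v. \label{energy}
\end{equation}
The first term on the right is nonpositive, so solutions are unique forward in time while contact lasts.

A \emph{gait} is a $2\pi$-periodic solution $(\theta,w)$ that keeps contact. It is \emph{stable} if it attracts nearby solutions exponentially. Brackets denote the average over a period, and $\bar w=\av w=\av v$ is the average velocity. A gait is \emph{sliding} if, in one period, $v>0$ on an interval $I_+=(t_0,t_1)$ and $v<0$ on $I_-=(t_1,t_0+2\pi)$.

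\subsection{Onset of slip and average velocity.}\label{sec:onset}
Let $\nu_{\rm st}=\nu\sin\alpha=\chi/\omega$ be the natural frequency with stuck tips, and put
\[
\sigma=\sgn(1-\omega),\qquad \eta_c=\frac{\kappa\,|\omega^{-2}-\chi^{-2}|}{1+\kappa\,|\omega^{-2}-1|}.
\]
We prove the following statement, in which $\kappa$ need not be small.

\medskip\noindent\emph{Let $\omega\ne1$ and $2\nu_{\rm st}\notin\mathbb Z$. For $\eta\le\eta_c$ there is a gait with stuck tips. For $\eta=(1+\delta)\eta_c$ with $\delta>0$ small enough, there is a stable gait with one slip per period, and}
\begin{equation}
\bar w=\sigma\,\frac{9\kappa\nu^2}{4\pi\chi^2(1-\sigma\kappa)}\,\delta^2\,\big(1+\Og(\delta)\big). \label{onset}
\end{equation}

The differential equations in \eqref{sys} are equivalent to
\begin{equation}
\ddot\theta+\nu_{\rm st}^2(\theta-q)=\chi^2\dot v,\qquad u=\chi^2(q-\theta-\nu^{-2}\dot v). \label{stick}
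\end{equation}
For $v=0$ their periodic solution is $\theta_{\rm st}=1-a_{\rm st}\cos\tau$, with $a_{\rm st}=\eta\nu_{\rm st}^2/(\nu_{\rm st}^2-1)$. Following the threshold argument of \cite{Barois}, we examine the margins $r_\pm=\kappa n\mp u$, which Coulomb's law requires to be nonnegative. On this solution
\[
r_\pm=\kappa-a_{\rm st}\big(\kappa(1-\omega^2)\pm\omega^2\big)\cos\tau .
\]
The margin $r_\sigma$ oscillates with strictly larger amplitude than $r_{-\sigma}$, and it first touches zero at $\eta=\eta_c$. There $r_{-\sigma}$ is still positive, and so is $n=(r_++r_-)/2\kappa$. This proves the first assertion.

For $\eta=(1+\delta)\eta_c$, write $p=\sigma v$ and $\theta=\theta_{\rm st}+\sigma\chi^2x$. After shifting $\tau$ by $\pi$ if necessary, \eqref{stick} gives
\[
\ddot x+\nu_{\rm st}^2x=\dot p,\qquad r_\sigma=\Gamma+m\dot p,\qquad \Gamma=\kappa-\kappa(1+\delta)\cos\tau+Bx,
\]
where $m=\chi^2(1-\sigma\kappa)/\nu^2>0$ and $B=\chi^4(1+\sigma\kappa s)>0$. As long as $r_{-\sigma}>0$, Coulomb's law reads $p\ge0$, $r_\sigma\ge0$, $p\,r_\sigma=0$.

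Consider the continuous functions $p$ on $[-\pi,\pi]$ that vanish for $|\tau|\ge4\sqrt\delta$ and satisfy $0\le p\le2\kappa\delta^{3/2}/m$. The corresponding periodic $x$ satisfies $\|x\|_\infty+\|\dot x-p\|_\infty\le C\|p\|_1\le C\delta^2$. Hence $\Gamma>0$ for $4\sqrt\delta\le|\tau|\le\pi$. In the variable $z=\tau/\sqrt\delta$ we have $\Gamma/(\kappa\delta)=z^2/2-1+\Og(\delta)$ in $C^1([-4,4])$. Define
\[
\tilde p(\tau)=\frac1m\max_{-4\sqrt\delta\le\tau'\le\tau}\int_{\tau'}^{\tau}(-\Gamma)\qquad(|\tau|\le4\sqrt\delta),
\]
and $\tilde p=0$ elsewhere. This function is positive on one interval $(\tau_0,\tau_1)$, which starts at the first zero of $\Gamma$. Its ends are at $z=-\sqrt2+\Og(\delta)$ and $z=2\sqrt2+\Og(\delta)$. On it $m\dot{\tilde p}=-\Gamma$, and
\begin{equation}
\tilde p=\frac{\kappa\delta^{3/2}}m\Big[\tfrac16(z+\sqrt2)^2(2\sqrt2-z)+\Og(\delta)\Big]. \label{cubic}
\end{equation}
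The cubic has maximum $4\sqrt2/3<2$ there, so $\tilde p$ lies in the same class as $p$. Moreover $\|\Delta\tilde p\|_\infty\le C\sqrt\delta\,\|\Delta x\|_\infty\le C\delta\|\Delta p\|_\infty$. The map $p\mapsto\tilde p$ therefore has a fixed point. For it, $r_\sigma=0$ during slip and $r_\sigma=\Gamma>0$ during stick. The margin $r_{-\sigma}$ and the force $n$ have changed by $\Og(\delta)$ and stay positive, so we have a gait. The cubic in \eqref{cubic} has integral $9/2$, which gives \eqref{onset}.

It remains to prove stability. Solutions close to the gait at $\tau=-\pi$ stick after a short time, because both margins are positive there. Slip starts at a simple zero of $\Gamma$ and ends at a simple zero of $p$. Hence the period map is a $C^1$ map of $(x,y)$, where $y=\dot x-p$. The variations $\hat x,\hat y$ are continuous and obey $\dot{\hat x}=\hat p+\hat y$ and $\dot{\hat y}=-\nu_{\rm st}^2\hat x$. On $(\tau_0,\tau_1)$ we have $m\dot{\hat p}=-B\hat x$ with $\hat p(\tau_0)=0$, and $\hat p=0$ elsewhere. The positive form
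\[
m\hat p^2+B\big(\hat x^2+\hat y^2/\nu_{\rm st}^2\big)
\]
is therefore constant, except for a drop of $m\hat p(\tau_1^-)^2$ at $\tau_1$.

As $\delta\to0$ the two multipliers tend to $e^{\pm2\pi i\nu_{\rm st}}$, so they are a nonreal conjugate pair, of modulus at most one. If the modulus were one, the linear functional $\hat p(\tau_1^-)$ would vanish on both eigenvectors, hence identically. But for $(\hat x,\hat y)=(1,0)$ at $\tau_0$ it is asymptotic to $-B(\tau_1-\tau_0)/m\neq0$. The gait is thus stable.

The onset law \eqref{onset} is analogous to the threshold behaviour of a rigid coin on a horizontally shaken plate \cite{Buguin}. Its sign shows that, at onset, dry friction selects the same direction as the viscous law.

\subsection{Sliding gaits and average velocity.}\label{sec:slide}
We now take weak friction and finite amplitude. Write $\eta=a|1-\nu^{-2}|$. After a shift of $\tau$ by $\pi$ when $\nu<1$, the frictionless response is $\theta_0=1-a\cos\tau$. It keeps contact exactly when $a<1$. Fix $\alpha$, an interval $[a_0,a_1]\subset(0,1)$ for $a$, and a positive lower bound for $\nu$. Unless stated otherwise, the positive constants $c,C,\rho_0$ depend only on these data. Put
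\[
\lambda=\kappa\nu^2,\qquad S=|\sin2\pi\nu|,\qquad \rho=\frac\lambda S,\qquad \rho_1=\lambda+\frac{\kappa\nu}S\le C\rho,
\]
and
\begin{equation}
\Phi(\nu)=\frac{\pi^2+4}{2\pi}\,s\nu^2+\frac{\nu^2-1}{\nu}\tan\frac{\pi\nu}2-\frac{\nu^3}{\nu^2-1}\cot\frac{\pi\nu}2 . \label{Phi}
\end{equation}

\medskip\noindent\emph{If $S>0$ and $\rho\le\rho_0$, there is a stable sliding gait, which depends continuously on $(\nu,a)$ and satisfies}
\begin{equation}
|\bar w-\kappa a\,\Phi(\nu)|\le C\rho\rho_1 . \label{drift}
\end{equation}
\emph{In particular, $\bar w=\kappa a\Phi(\nu)+\Og(\kappa^2)$ for every fixed $\nu$ with $2\nu\notin\mathbb Z$.}

\medskip We construct the gait here and prove its stability in Section \ref{sec:stab}. For a periodic $u$ of zero average, let $Gu$ be the periodic solution of $\nu^{-2}\ddot y+y=u$. Let $\partial^{-1}u$ be the primitive of zero average, and let $Zu=\frac d{d\tau}Gu+s\nu^2\partial^{-1}u$. The periodic solutions of the differential equations in \eqref{sys} are
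\begin{equation}
\theta=\theta_0-Gu,\qquad v=W+a\sin\tau-Zu, \label{rep}
\end{equation}
where the constant $W$ is $\bar w$. The operator $G$ is convolution with the kernel $\nu\cos(\nu(\tau-\pi))/(2\sin\pi\nu)$, $0<\tau<2\pi$. This kernel is bounded by $\nu/S$ and its derivative by $\nu^2/S$. Hence
\begin{equation}
\|Gu\|_\infty+\|Zu\|_\infty\le C\nu^2S^{-1}\|u\|_1 . \label{L1}
\end{equation}

Let $\mathcal U$ be the set of periodic functions with zero average and total variation at most $40\kappa$ per period. It is closed in $L^1$. For $u\in\mathcal U$, the first and second derivatives of $Gu$ are the convolutions of the measure $du$ with the kernel and with its derivative. Using also $Gu=u-\nu^{-2}\frac{d^2}{d\tau^2}Gu$, we obtain
\begin{equation}
\|Gu\|_\infty+\big\|\tfrac d{d\tau}Gu\big\|_\infty+\|Zu\|_\infty\le C\rho_1,\qquad \big\|\tfrac d{d\tau}Zu\big\|_\infty\le C\rho . \label{BV}
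\end{equation}
Let $\rho_0$ be small and $|W|\le a_0/2$. Then \eqref{rep} gives $c\le\theta\le3$, and $v$ has exactly two zeros per period, an upward one $t_0$ and a downward one $t_1$. Near them $c\le|\dot v|\le C$.

Define $\tilde u=h_\pm\theta$ where $\pm v>0$. Since $\av\theta=1$, this function has zero average exactly when
\begin{equation}
\int_{t_0}^{t_1}\theta\,d\tau=\pi(1-\kappa). \label{balance}
\end{equation}
The left side equals $\pi+\Og(\rho_1)$ at $W=0$, and increases with $W$ at a rate between $c$ and $C$. So \eqref{balance} determines $W$, and $W$, $t_0$, $t_1-\pi$ are all $\Og(\rho_1)$.

The variation of $\theta$ is at most $5$, and $|h_\pm|\le2\kappa$. Thus $\tilde u$ has variation at most $34\kappa$ and belongs to $\mathcal U$. By \eqref{L1}, a change $\Delta u$ moves $\theta$ and $v-W$ by at most $C\nu^2S^{-1}\|\Delta u\|_1$. The same bound follows for $W$, $t_0$ and $t_1$. Therefore $\|\Delta\tilde u\|_1\le C\rho\|\Delta u\|_1$, and $u\mapsto\tilde u$ is a uniform contraction. Its fixed point is a sliding gait and depends continuously on $(\nu,a)$.

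To compute $W$, let $u_0=\theta_0\sgn(\sin\tau)$. The estimates above give $\|u-\kappa u_0\|_1\le C\kappa\rho_1$. By \eqref{L1}, replacing $u$ with $\kappa u_0$ in \eqref{rep} costs $\Og(\rho\rho_1)$. By \eqref{BV}, the conditions $v(t_0)=v(t_1)=0$ and \eqref{balance} become, up to errors of the same order,
\begin{gather*}
at_0=\kappa Zu_0(0)-W,\qquad a(t_1-\pi)=W-\kappa Zu_0(\pi),\\
(1+a)(t_1-\pi)-(1-a)t_0=\kappa\Big(\int_0^\pi Gu_0-\pi\Big).
\end{gather*}
Eliminating $t_0$ and $t_1$, we get
\begin{equation}
2W=\kappa\Big[(1+a)Zu_0(\pi)+(1-a)Zu_0(0)+a\Big(\int_0^\pi Gu_0-\pi\Big)\Big]+\Og(\rho\rho_1). \label{W}
\end{equation}

The function $u_0$ is odd, so $Gu_0$ vanishes at $0$ and $\pi$, and $\partial^{-1}u_0$ is even. With $\tilde a=a\nu^2/(\nu^2-1)$ we find, on $[0,\pi]$,
\begin{gather*}
Gu_0=1-\tilde a\cos\tau-\frac{\cos(\nu(\tau-\pi/2))}{\cos(\pi\nu/2)}-\tilde a\,\frac{\sin(\nu(\tau-\pi/2))}{\sin(\pi\nu/2)},\\
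\partial^{-1}u_0=\tau-a\sin\tau-\frac\pi2+\frac{2a}\pi .
\end{gather*}
Put $T=\tan(\pi\nu/2)$; this factor is familiar from Den Hartog's dry friction oscillator \cite{DH}. The derivative of $Gu_0$ equals $-\nu T-\tilde a\nu/T$ at $0$ and $\nu T-\tilde a\nu/T$ at $\pi$. Also $\int_0^\pi Gu_0=\pi-2T/\nu$. The bracket in \eqref{W} is therefore
\[
2a\nu T-\frac{2\tilde a\nu}T+as\nu^2\Big(\pi+\frac4\pi\Big)-\frac{2aT}\nu=2a\Phi(\nu),
\]
which proves \eqref{drift}.

\subsection{Stability and basin of attraction.}\label{sec:stab}
We linearize about the sliding gait in the coordinates $\mathbf x=(\nu\hat\theta,\dot{\hat\theta},\hat w/\sqrt s)$. Let $R(\phi)$ be the rotation about the third axis $e_3$, oriented so that $R(\nu\tau)$ is the frictionless flow.

On $I_\pm$ the variation $\hat\theta$ oscillates with frequency $\nu_\pm=\nu/\sqrt{1\mp\kappa}$, and $\hat w\mp s\kappa\dot{\hat\theta}$ is constant. The propagators across the two intervals therefore satisfy
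\[
F_\pm=R(\nu_\pm|I_\pm|)+\Og(\kappa),\qquad F_\pm e_3=e_3,\qquad \det F_\pm=1 .
\]
The gait crosses $v=0$ transversally. At $t_i$ the variation is multiplied by the saltation matrix \cite{Fil}, which here is
\[
\mathrm{Id}-\beta_iee^T,\qquad e=(0,\cos\alpha,\sin\alpha)^T,\qquad \beta_i=(1+s)\nu^2\,\frac{u(t_i^+)-u(t_i^-)}{\dot v(t_i^-)} .
\]
The jump of $u$ has the sign of $\dot v$, so $c\lambda\le\beta_i\le C\lambda$. The monodromy matrix is
\[
\mathcal M=(\mathrm{Id}-\beta_0ee^T)F_-(\mathrm{Id}-\beta_1ee^T)F_+=R(2\pi\nu)+\Og(\lambda).
\]

The eigenvalues of the orthogonal matrix $R(2\pi\nu)$ are at mutual distance at least $S=\lambda/\rho$. For small $\rho_0$, $\mathcal M$ thus has a real eigenvalue $\Lambda_0=1+\Og(\lambda)$ and a nonreal pair $\Lambda,\bar\Lambda$. Put $\beta=\beta_0+\beta_1$. Direct multiplication gives $\mathcal M_{33}=1-\beta\sin^2\alpha+\Og(\lambda^2)$. The other entries of the third row and column are $\Og(\lambda)$, and the upper $2\times2$ block has resolvent $\Og(1/S)$ at $\Lambda_0$. The Schur complement formula gives $\Lambda_0=\mathcal M_{33}+\Og(\lambda^2/S)$. Since $\det\mathcal M=(1-\beta_0)(1-\beta_1)$, we conclude that
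\[
\Lambda_0=1-\beta\sin^2\alpha+\Og(\rho\lambda),\qquad |\Lambda|^2=1-\beta\cos^2\alpha+\Og(\rho\lambda).
\]
All multipliers lie inside the unit circle when $\rho_0$ is small. This completes the proof of the statement of Section \ref{sec:slide}.

The basin of attraction does not shrink with the friction.

\medskip\noindent\emph{Fix $\nu$ with $2\nu\notin\mathbb Z$, $a\in(0,1)$ and $0<D<1-a$. For small $\kappa$, every solution whose initial difference from the gait satisfies $2E\le D^2$ keeps contact and converges exponentially to the gait.}

\medskip Here a star marks the gait, and constants may depend on $\nu,a,D$. We follow the solution for $J$ periods, and write $\Og_J$ for terms whose constants also depend on $J$. By \eqref{energy}, $E\le(1+\Og_J(\kappa))E_0$, where $E_0$ is the initial value. Hence $\theta\ge(1-a-D)/2$ for small $\kappa$.

We have $h\ne h^*$ only where $|v^*|\le|\Delta v|$, which is a set of measure $\Og_J(\sqrt{E_0})$. It follows that $\int|\Delta u|=\Og_J(\kappa\sqrt{E_0})$. Up to errors of this size, the difference follows the frictionless flow: $\Delta w$ is constant and $\Delta\theta$ is a sinusoid of frequency $\nu$. The leading part of $\Delta\theta\,\Delta v$ thus contains only the frequencies $\nu$ and $2\nu$. Neither is an integer, and $h^*$ is $2\pi$-periodic. Summing geometric series, we get
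\[
\Big|\int h^*\Delta\theta\,\Delta v\Big|\le C\kappa E_0+\Og_J(\kappa^2E_0),
\]
with $C$ independent of $J$.

Now let $d_i$ be the values of $|\Delta v|$ at the successive zeros of $v^*$, which are $\Og(\kappa)$-close to the multiples of $\pi$. Both $v^*$ and $\Delta v$ have bounded derivatives. So on one side of the $i$-th zero there is an interval of length $cd_i$ on which $vv^*<0$ and $|\Delta v|\ge d_i/2$. Since $\nu\notin\mathbb Z$, a constant plus a sinusoid of frequency $\nu$ is determined by its values at three consecutive multiples of $\pi$. Summing over the zeros away from the ends of the time interval, we obtain for $J\ge4$
\[
\int\theta(h-h^*)\Delta v\ge c\kappa\sum_i d_i^2\ge c\kappa JE_0 .
\]
By \eqref{energy}, after $J$ periods $E\le(1-c\kappa J+C\kappa+\Og_J(\kappa^2))E_0$. We choose $J$ large, then $\kappa$ small, and iterate. This proves the claim.

\subsection{Number of inversions.}\label{sec:number}
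The partial fraction expansions of the tangent and cotangent, together with $\sum_{j\ge2\text{ even}}(j^2-1)^{-1}=1/2$, give
\[
\Phi(\nu)=\frac{\pi^2+4}{2\pi}s\nu^2+\frac4\pi\sum_{j\ge1\text{ odd}}\frac{\nu^2-1}{j^2-\nu^2}+\frac4\pi\sum_{j\ge2\text{ even}}\frac{j^2\nu^2}{(j^2-1)(j^2-\nu^2)} .
\]
The term $j=1$ is constant, and every other term increases with $\nu>0$ away from its pole. Hence $\Phi'>0$, $\Phi(0)=-\pi/2$, and $\Phi$ jumps from $+\infty$ to $-\infty$ at each integer $j\ge2$. These poles are the resonances of the robot with the harmonics of the friction force.

So $\Phi$ has exactly one zero $\nu_1$ in $(0,2)$, and exactly one zero $\nu_j$ in each interval $(j,j+1)$, $j\ge2$. If $2\nu_j\notin\mathbb Z$, then by \eqref{drift} the stable gait inverts its motion at $\nu_j+\Og(\kappa)$. The inversion frequencies are thus independent of $a$ at leading order. On $(0,2)$ we have $\Phi>-\pi/2+(\pi^2+4)s\nu^2/(2\pi)$. Therefore the highest of these frequencies, $\omega_1=\cot\alpha/\nu_1$, satisfies
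\begin{equation}
\omega_1>\sqrt{1+4/\pi^2}\approx1.185 \label{omega1}
\end{equation}
for every bristle angle.

We now determine how far the sequence of inversions extends at a given friction.

\medskip\noindent\emph{Fix $\alpha$ and $\eta\in(0,1)$. There are $j_0,c_1,C_1>0$ such that, for all small $\kappa$:}
\begin{itemize}
\item[(i)] \emph{For every integer $j\in[j_0,c_1\kappa^{-1/3}]$, a continuous family of stable sliding gaits with $\nu\in(j,j+1)$ passes from $\bar w<0$ to $\bar w>0$.}
\item[(ii)] \emph{For $\nu\ge C_1\kappa^{-1/3}$, every sliding gait, stable or not, has $\bar w>0$.}
\end{itemize}

For large $\nu$, the number $a=\eta/(1-\nu^{-2})$ stays in a compact subset of $(0,1)$. To prove (i), put $z_*=4/((\pi^2+4)s)$ and take $\nu=j+z/j$ with $z_*/2\le z\le2z_*$. For either parity of $j$, \eqref{Phi} gives
\[
\Phi=\frac{2j^2}\pi\Big(\frac1{z_*}-\frac1z\Big)+\Og(1).
\]
In this range $S\ge c/j$, so $\rho\le C\kappa j^3$ and $\rho_1\le C\kappa j^2$. If $j_0$ is large and $c_1$ is small, Section \ref{sec:slide} applies on the whole range. At its two ends the error in \eqref{drift} is smaller than $\kappa a|\Phi|$, and $\Phi$ has opposite signs. This proves (i).

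To prove (ii), take any sliding gait. On $I_\pm$ we have $u=\pm\kappa n$ and $\dot w=\mp s\lambda n$. From $\av u=0$ and $\av n=1$ we get $\int_{I_\pm}n=\pi$. Since $w=-\dot\theta$ at $t_0$ and $t_1$, and $n=q-\nu^{-2}\ddot\theta$, it follows that
\begin{equation}
\dot\theta(t_1)-\dot\theta(t_0)=\pi s\lambda,\qquad \int_{I_\pm}q=\pi(1\pm s\kappa). \label{exact}
\end{equation}
In particular $|I_\pm|\ge1$, because $0<q<2$.

We first bound the free oscillations. On $I_\pm$,
\[
\theta=(1\mp\kappa)n=(1\mp\kappa)(1-a_\pm\cos\tau)+\zeta_\pm ,
\]
where $a_\pm=a+\Og(\kappa)$ and $\zeta_\pm$ is a sinusoid of frequency $\nu_\pm$. Let $B_\pm$ be the amplitude of $\dot\zeta_\pm$. By \eqref{sys}, $v-(1\pm s\kappa)\dot\zeta_\pm$ has Lipschitz constant at most $C(1+\lambda)$ on $I_\pm$. Now $v$ vanishes at $t_0$, is positive for a full period of $\zeta_+$ afterwards, and is negative for a full period of $\zeta_-$ before. Therefore
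\[
\dot\zeta_+(t_0)\le-B_++C\frac{1+\lambda}\nu,\qquad \dot\zeta_-(t_0)\ge B_--C\frac{1+\lambda}\nu .
\]
The two left sides differ by $\Og(\kappa)$, since $\dot\theta$ is continuous. Hence $B_++B_-\le C(1+\lambda)/\nu$. The first identity in \eqref{exact} now forces $\lambda\le C$, and so
\begin{equation}
\dot\theta=a\sin\tau+\Og(\nu^{-1}),\qquad n=\theta_0+\Og(\nu^{-2}). \label{slow}
\end{equation}

Write $t_0=\psi-l$ and $t_1=\psi+l$. Equations \eqref{exact} and \eqref{slow} give $2l=\pi+\pi s\lambda+\Og(\nu^{-1})$. Moreover $l\le\pi-\frac12$ and $\lambda\ge C_1^3/\nu$. For large $C_1$ we obtain $-\cos l\ge c\lambda$. The mean of the two extreme values of $w$ is
\[
w_m=\tfrac12\big(w(t_0)+w(t_1)\big)=-a\sin\psi\cos l+\Og(\nu^{-1}).
\]
Integrating $\dot w=-s\lambda n$ from both ends of $I_+$, we find for $|t|\le l$
\[
v(\psi+t)=a(1+s\lambda)\big[\sin\psi\,(\cos t-\cos l)+\cos\psi\sin t\big]-s\lambda t+\Og(\nu^{-1}).
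\]
As $v>0$, the part even in $t$ dominates the absolute value of the odd part, up to $\Og(\nu^{-1})$. At $t=0$ this gives $\sin\psi\ge-C/\nu$. The functions $t$ and $\sin t$ are linearly independent on $[0,\pi/2]$, so it also gives $|\cos\psi|\le C|\sin\psi|+C/\nu$. Thus $\sin\psi\ge c$, and $w_m\ge c\lambda-C/\nu$.

Finally, on each of $I_\pm$ the function $n(w-w_m)$ is a constant multiple of the derivative of $(w-w_m)^2$. Its integral vanishes, so $\av{nw}=w_m$. Using \eqref{slow} and integrating by parts,
\[
\bar w-w_m=\av{(1-n)w}=\frac{s\lambda}{2\pi}\big(\theta_0(t_1)^2-\theta_0(t_0)^2\big)+\Og(\nu^{-2}).
\]
The first term is positive, because $\theta_0(t_1)-\theta_0(t_0)=2a\sin\psi\sin l>0$. Hence $\bar w\ge c\lambda-C/\nu$, which is positive when $C_1$ is large. This proves (ii).

Together, (i) and (ii) show that the number of intervals $[j,j+1]$ containing a backward sliding gait is of exact order $\mu^{-1/3}$. They also show that such gaits exist down to frequencies of order $\mu^{1/3}\Omega_{\rm inv}$, and no lower.

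\subsection{Nonzero static deflection.}\label{sec:eps}
In each of the regimes of stick, forward slip and backward slip, the full system \eqref{full} depends smoothly on $\epsilon$ near $0$. The stable gaits constructed above change regime only at simple zeros of $v$ or of a margin, and they have $n$ bounded away from zero. Their period maps are therefore $C^1$ in the state and in the parameters, with multipliers inside the unit circle.

By the implicit function theorem, every compact family of these gaits persists in \eqref{full} for small $\epsilon$. It remains stable, and $\bar w$ changes by $\Og(\epsilon)$. In particular, for each small $\kappa$, all the inversions in (i) occur in the full model \eqref{dim} when $\epsilon$ is small enough. The admissible size of $\epsilon$ depends on the parameters, including $\kappa$.

\section{Predictions for experiments}
We report no experiments or simulations. The statements below are consequences of Section 2.

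\subsection{Inversion by frequency.}
For weak friction, the dimensional average velocity is at leading order
\[
V=\frac{\mu g\,\Omega}{\Omega_{\rm inv}^2}\,a\,\Phi(\nu).
\]
If $a<1/2$, a robot that starts from rest at a turning point of the shaker lies in the basin of Section \ref{sec:stab}, since then $2E=a^2+\Og(\kappa)$.

The prototype of \cite{CBNDZ} has $\alpha=35.2^\circ$ and $\Omega_{\rm inv}/2\pi\approx14$~Hz. For this angle \eqref{Phi} gives $\nu_1\approx0.86$ and $\nu_2\approx2.26$. In the limit of small $\mu$ and $\epsilon$, the highest inversion is then near $23$~Hz, and there is a band of backward motion between about $8.8$ and $9.9$~Hz. The observations in \cite{CBNDZ} were forward motion below $10$~Hz and backward motion above $18$~Hz. They agree with the sign of the onset law \eqref{onset} and not with that of the weak friction law. A test of \eqref{Phi} would need a slippery substrate and an amplitude well above $\eta_c$.

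\subsection{Inversion by amplitude.}
Fix a frequency with $\omega\ne1$, $\Phi(\nu)\neq0$ and $2\nu,2\nu_{\rm st}\notin\mathbb Z$, and let $\kappa$ be small. Just above $\eta_c=\Og(\kappa)$ a stable gait moves in the direction $\sgn(1-\omega)$. At finite amplitude a stable gait moves in the direction $\sgn\Phi(\nu)$.

The two directions are opposite for $\nu_1<\nu<\min(2,\cot\alpha)$, and by \eqref{omega1} this interval is nonempty for every bristle angle. There the robot moves backward at onset and forward at larger amplitude. In the bands $j<\nu<\nu_j$ that have $\omega<1$, the order is reversed. An inversion by amplitude, observed in \cite{Barois} for a different structure, is thus a proved property of the bristle bot model.

\section{Conclusions and outlook}
We proved that a bristle bot with Coulomb friction has stable gaits in both directions. At the onset of slip the direction changes at the frequency \eqref{inv}. In the sliding regime it changes near the zeros of \eqref{Phi}, and the number of inversions grows at least like $\mu^{-1/3}$ as the friction decreases.

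Our analysis does not cover the amplitudes between these two regimes, the narrow zones around the resonances, or loss of contact. The bound (ii) concerns sliding gaits only, and we do not know whether gaits with sticking phases can move backward at still lower frequencies. Damping in the bristles should smooth the poles of $\Phi$. It would be useful to determine how many inversions survive it.

\begin{thebibliography}{99}

\bibitem{Barois} T. Barois, A. Boucherie, L. Tadrist, and H. Kellay. Controlled locomotion of a minimal soft structure by stick-slip nonlinearity. arXiv:2412.07343, 2024.

\bibitem{Buguin} A. Buguin, F. Brochard, and P.-G. de Gennes. Motions induced by asymmetric vibrations: the solid/solid case. \emph{Eur. Phys. J. E}, 19:31--36, 2006.

\bibitem{CBNDZ} G. Cicconofri, F. Becker, G. Noselli, A. DeSimone, and K. Zimmermann. The inversion of motion of bristle bots: analytical and experimental analysis. In \emph{ROMANSY 21}, pages 225--232, Springer, 2016. arXiv:1702.00343.

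\bibitem{GC} G. Cicconofri and A. DeSimone. Motility of a model bristle-bot: a theoretical analysis. \emph{Int. J. Non-Linear Mech.}, 76:233--239, 2015.

\bibitem{DH} J. P. Den Hartog. Forced vibrations with combined Coulomb and viscous friction. \emph{Trans. ASME}, 53:107--115, 1931.

\bibitem{DT} A. DeSimone and A. Tatone. Crawling motility through the analysis of model locomotors: two case studies. \emph{Eur. Phys. J. E}, 35:85, 2012.

\bibitem{Fil} A. F. Filippov. \emph{Differential Equations with Discontinuous Righthand Sides}. Kluwer, 1988.

\bibitem{GMR} P. Gidoni, A. Margheri, and C. Rebelo. Limit cycles for dynamic crawling locomotors with periodic prescribed shape. \emph{Z. Angew. Math. Phys.}, 74:46, 2023.

\bibitem{Giomi} L. Giomi, N. Hawley-Weld, and L. Mahadevan. Swarming, swirling and stasis in sequestered bristle-bots. \emph{Proc. R. Soc. A}, 469:20120637, 2013.

\bibitem{Kim} D. Kim, Z. Hao, A. R. Mohazab, and A. Ansari. On the forward and backward motion of milli-bristle-bots. arXiv:2002.10344, 2020.

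\bibitem{TG} P. Tallapragada and C. Gandra. A mobile Mathieu oscillator model for vibrational locomotion of a bristlebot. \emph{J. Mech. Robot.}, 13(5):054501, 2021.

\end{thebibliography}
\end{document}
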